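\documentclass{amsart}

\usepackage{amssymb,amsmath}

\def\wt{\widetilde}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\Syz{\mathrm{Syz}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Bielliptic curves via syzygies at one point]{Bielliptic curves via linear syzygies at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, independent of Green's conjecture and of the theory of 4-gonal curves, of the theorem of Aprodu, Bruno and Sernesi that a non-trigonal canonical curve of genus $\ge 11$ differs from its second syzygy scheme exactly when it is bielliptic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C\subset\bP^{g-1}$ be a canonical curve. A \emph{linear syzygy} of $C$ is a relation $\sum\ell_iQ_i=0$, where the $\ell_i$ are independent linear forms and the $Q_i$ are quadrics containing $C$. The quadrics that occur in such relations define the \emph{second syzygy scheme} $\Syz_2(C)$, which contains $C$; see \cite{Gr84}, \cite{Eh94} for the general theory.

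Petri's theorem says that the homogeneous ideal of $C$ is generated by quadrics if $g\ge5$ and $C$ is neither trigonal nor a plane quintic, \cite{Pe23}, \cite[Chapter III, \S3]{ACGH}. Aprodu, Bruno and Sernesi determined when the quadrics involved in linear syzygies already suffice to cut out the curve.\footnote{In the arXiv version of \cite{ABS19}, Theorem 1 reads ``not bielliptic''. This is a misprint, as the abstract and Section 6 of that paper show.}

\begin{theorem}[\cite{ABS19}]\label{T:main}
Let $C\subset\bP^{g-1}$ be a canonical curve with $g\ge11$ and gonality $\ge4$. If $C$ is bielliptic, then $\Syz_2(C)$ is a cone over an elliptic normal curve. Otherwise $\Syz_2(C)=C$.
\end{theorem}

They also treated the range $6\le g\le10$, where Del Pezzo surfaces appear as well. We reprove both results at once, as equalities of schemes, in Theorem \ref{T:all}.

The only earlier proof we know is that of \cite{ABS19}, reviewed in \cite[\S2.4]{ABS24}. It distinguishes cases according to the Clifford index. For Clifford index $\ge3$ it invokes the theorem of Voisin \cite{Vo88} and Schreyer \cite{Sc91}, that is, Green's conjecture for property $(N_2)$. For 4-gonal curves it uses Schreyer's description of $C$ as a complete intersection in a 3-dimensional scroll \cite{Sc86}, the rolling factors construction, and the classification of surfaces of almost minimal degree. Plane sextics, curves on Del Pezzo surfaces and bielliptic curves are handled through Betti numbers and the syzygies of elliptic normal curves.

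None of this is needed below. Our only input on the equations of canonical curves is Petri's theorem, which \cite{ABS19} also uses. The idea is to evaluate the linear syzygies at a single general point $p\in C$. The residue theorem shows that their values fill a subspace of codimension at most $g-2$ in the space of quadrics through $C$ (Section \ref{sec:petri}). Suppose that the quadrics involved in linear syzygies span a subspace of codimension $c$. Then $\Syz_2(C)$ is defined near $p$ by at most $g-2-c$ equations, so it has dimension at least $c+1$ by Krull's theorem (Section \ref{sec:syz}). B\'ezout's theorem leaves only two possibilities: either $c=0$, or $c=1$ and $C$ is a quadric section of a surface of degree $g-1$ (Section \ref{sec:main}). Such a surface is identified by adjunction (Section \ref{sec:surfaces}).

The quadrics of Section \ref{sec:petri} are Petri's, and the syzygies we use can also be obtained by eliminating the cubics from his relations. Lemma \ref{L:general} and its proof by irreducibility are known, see \cite[\S2]{BS15}. The closest earlier arguments are those of Schreyer \cite[\S4]{Sc91} and Little \cite[\S3]{Li93}, which use two-term combinations of Petri's quadrics like those in Proposition \ref{P:rank}. In particular, Little shows by a Gr\"obner basis computation that in genus 6 these combinations define a quintic surface. Evaluation at a point is the projection of syzygies of \cite{Eh94}, \cite{Ap02}. Proposition \ref{P:class} is a special case of the classical classification of Del Pezzo and Nagata \cite{Na60}, and we include a direct proof. What appears to be new is the use of Krull's theorem at one point to produce the surface.

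\medskip

{\bf Notation.} We work over $\bC$. Varieties, and in particular surfaces, are reduced and irreducible. A canonical curve is a nonsingular nonhyperelliptic curve embedded by its canonical system $|K|$. We write $V$ for the space of linear forms, $I_X$ for the homogeneous ideal of a projective variety $X$, and $I_{X,d}$ for its part of degree $d$. The scheme defined by a set $A$ of forms is denoted by $Z(A)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The second syzygy scheme near a point}\label{sec:syz}

The linear syzygies of a variety $X\subset\bP^N$ form the vector space
\[
K_{2,1}(X)=\ker\{V\otimes I_{X,2}\to I_{X,3}\}.
\]
Let $W\subset I_{X,2}$ be the span of the quadrics involved in them, that is, the smallest subspace such that $K_{2,1}(X)\subset V\otimes W$. By definition,
\[
\Syz_2(X)=Z(W).
\]
Fix homogeneous coordinates for a point $p\in X$. The \emph{value} at $p$ of a linear syzygy $\gamma=\sum\ell_i\otimes Q_i$ is the quadric $\gamma(p)=\sum\ell_i(p)Q_i$. These values form a subspace
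\[
W_p=\{\gamma(p):\gamma\in K_{2,1}(X)\}\subset W.
\]

\begin{prop}\label{P:krull}
Every irreducible component of $\Syz_2(X)$ through $p$ has codimension at most $\dim(W/W_p)$ in $\bP^N$.
\end{prop}

\begin{proof}
Extend a basis $Q_1,\dots,Q_r$ of $W_p$ to a basis $Q_1,\dots,Q_m$ of $W$. For each $i\le r$ there is a linear syzygy with value $Q_i$ at $p$, that is, a relation
\[
\sum_{j=1}^m\ell_{ij}Q_j=0\qquad\text{with}\quad\ell_{ij}(p)=\delta_{ij}.
\]
The matrix $(\ell_{ij})_{i,j\le r}$ is invertible near $p$, so there these relations can be solved for $Q_1,\dots,Q_r$. Thus $\Syz_2(X)$ is defined near $p$ by the $m-r$ equations $Q_{r+1},\dots,Q_m$, and Krull's height theorem applies.
\end{proof}

From now on, \emph{$C\subset\bP^{g-1}$ is a canonical curve of genus $g\ge6$ which is neither trigonal nor a plane quintic}. Hence $I_C$ is generated by $I_{C,2}$. The spaces $W$ and $W_p$ will be those of $C$.

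%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Canonical curves on surfaces of degree $g-1$}\label{sec:surfaces}

We first recall the two kinds of surfaces that will occur. A \emph{Del Pezzo surface} is a possibly singular surface $S\subset\bP^d$ of degree $d$ whose minimal resolution $\wt S$ has irregularity zero and is mapped onto $S$ by $|-K_{\wt S}|$. Noether's formula gives
\begin{equation}\label{E:nine}
d=K_{\wt S}^2=10-b_2(\wt S)\le9.
\end{equation}

Suppose next that $C$ is \emph{bielliptic}, so that there is a double cover $f:C\to B$ of an elliptic curve. Then $K=f^*L$ for a line bundle $L$ of degree $g-1$. The hyperplane $f^*H^0(L)\subset V$ corresponds to a point of $\bP^{g-1}$, and projection from this point maps $C$ onto the elliptic normal curve $B\subset\bP^{g-2}$ embedded by $L$. So $C$ lies on the cone over $B$, a surface of degree $g-1$.

\begin{lemma}\label{L:contain}
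If $S\subset\bP^{g-1}$ is a surface of degree $g-1$ containing $C$, then $S\subset\Syz_2(C)$.
\end{lemma}

\begin{proof}
A quadric through $C$ that does not contain $S$ cuts on $S$ a curve of degree $2g-2=\deg C$, so it meets $S$ only along $C$. Hence, given $y\in S\setminus C$, the space $I_{S,2}$ is the hyperplane of $I_{C,2}$ formed by the quadrics through $y$. Write $I_{C,2}=I_{S,2}\oplus\bC R$. A linear syzygy of $C$ has the form $\ell\otimes R+\gamma'$ with $\gamma'\in V\otimes I_{S,2}$, and then $\ell R\in I_S$. Since $I_S$ is prime and $S$ is nondegenerate, $\ell=0$. Thus $W\subset I_{S,2}$.
\end{proof}

\begin{prop}\label{P:class}
Suppose that $C$ is the transverse intersection of a quadric with a surface $S\subset\bP^{g-1}$ of degree $g-1$ which is nonsingular along $C$. Then $S$ is a Del Pezzo surface or $C$ is bielliptic.
\end{prop}

\begin{proof}
Let $\wt S\to S$ be the minimal resolution, $q$ its irregularity, and $H$ the pull-back of the hyperplane class. On $\wt S$ we have $C\sim2H$ and $H^2=g-1$, so the genus formula for $C$ reads
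\[
(K_{\wt S}+H)\cdot H=0.
\]
Hence $p_g(\wt S)=0$, and by Bertini's theorem a general $E\in|H|$ is a nonsingular elliptic curve.

Assume $q=0$. Then $H^0(K_{\wt S}+H)\to H^0(K_E)$ is onto, so there is an effective divisor $\Delta\sim K_{\wt S}+H$. As $\Delta\cdot H=0$, the components of $\Delta$ are contracted in $S$, and the minimality of the resolution gives $\Delta^2=K_{\wt S}\cdot\Delta\ge0$. The Hodge index theorem forces $\Delta=0$, that is, $H\sim-K_{\wt S}$. Restriction to $C$ gives $h^0(H)\le g$, so the map $\wt S\to S$ is defined by the complete system $|H|$. Thus $S$ is a Del Pezzo surface.

Assume $q>0$. Since $p_g=0$, the Albanese map is a morphism $\wt S\to B$ with connected fibres onto a nonsingular curve of genus $q$, \cite[Chapter V]{Be96}. As $E^2>0$, the curve $E$ is not contained in a fibre. By Hurwitz's formula $B$ is elliptic and $E\to B$ is \'etale. Consider the connected \'etale cover $\wt S\times_BE$ of $\wt S$. The preimage $E\times_BE$ of $E$ in it is a disjoint union of nonsingular curves of positive self-intersection, one of which is the diagonal. By the Hodge index theorem there is no other, so $E\to B$ has degree one. Since $C\sim2E$, the map $C\to B$ has degree two.
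\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear syzygies among Petri's quadrics}\label{sec:petri}

Put $n=g-2$. Let $T\subset C^n$ be the open set of $n$-tuples of distinct points $p_1,\dots,p_n$ such that $|K-D|$ is a base-point-free pencil, where $D=p_1+\dots+p_n$. It is nonempty by the general position theorem: a general hyperplane section of $C$ consists of distinct points, any $g-1$ of which are linearly independent, \cite[p.~109]{ACGH}.

For an $n$-tuple in $T$, choose a basis $u,v$ of $H^0(K-D)$. Complete it to a basis $x_1,\dots,x_n,u,v$ of $V$ with $x_i(p_j)=\delta_{ij}$. Since $u$ and $v$ generate the line bundle $K-D$, we have the base-point-free pencil trick: if $a,b\in H^0(mK)$ satisfy $ua+vb=0$, then
\begin{equation}\label{E:trick}
a=v\eta,\quad b=-u\eta\qquad\text{for some }\eta\in H^0((m-1)K+D).
\end{equation}

For $m=1$ the function $\eta$ is constant, because $h^0(D)=1$. So no nonzero quadric in the ideal $(u,v)$ contains $C$. The quadrics in $(u,v)$ form a space of dimension $2g-1=h^0(2K-D)$, which therefore restricts isomorphically onto $H^0(2K-D)$. Hence for $i\ne j$ there is a unique quadric $f_{ij}=f_{ji}\in I_{C,2}$ with
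\[
f_{ij}\equiv x_ix_j\mod(u,v).
\]
These are \emph{Petri's quadrics}. They form a basis of $I_{C,2}$, since any quadric through $D$ is congruent modulo $(u,v)$ to a combination of the $x_ix_j$ with $i\ne j$.

We call a form $F\in I_C$ \emph{singular} at $p\in C$ if its differential $d_pF\in V$ is zero.

\begin{lemma}\label{L:general}
For a general $n$-tuple in $T$, the quadric $f_{ij}$ is nonsingular at $p_k$ whenever $i,j,k$ are distinct.
\end{lemma}

\begin{proof}
Up to a scalar, $f_{ij}$ is the only element of $I_{C,2}$ vanishing on all the lines $\overline{p_rp_s}$ other than $\overline{p_ip_j}$. So it varies algebraically with the $n$-tuple, and the condition $d_{p_k}f_{ij}\ne0$ defines an open set $T_{ijk}\subset T$. Reordering the points permutes these open sets transitively. As $T$ is irreducible, it suffices to show that one of them is nonempty.

Since the $f_{ij}$ generate $I_C$, their differentials at $p_n$ span a space of dimension $\operatorname{codim}C=n$. There are only $n-1$ quadrics $f_{in}$, so $d_{p_n}f_{ij}\ne0$ for some $i,j<n$.
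\end{proof}

\begin{lemma}\label{L:residue}
A cubic $F\in I_C\cap(u,v)$ which is singular at $n-1$ of the points $p_1,\dots,p_n$ belongs to $uI_{C,2}+vI_{C,2}$.
\end{lemma}

\begin{proof}
Write $F=ua+vb$ with quadrics $a,b$. By \eqref{E:trick}, on $C$ we have $a=v\eta$ and $b=-u\eta$ for a differential $\eta\in H^0(K+D)$. If
\[
d_{p_k}F=a(p_k)u+b(p_k)v
\]
is zero, then both $u\eta$ and $v\eta$ vanish at $p_k$. One of $u,v$ has a simple zero at $p_k$, so $\eta$ is regular there. Thus $\eta$ has at most one pole, a simple one, and by the residue theorem it has none. So $\eta\in V$, and
\[
F=u(a-v\eta)+v(b+u\eta)
\]
with $a-v\eta$ and $b+u\eta$ in $I_{C,2}$.
\end{proof}

\begin{prop}\label{P:rank}
For a general point $p\in C$ we have $\dim(I_{C,2}/W_p)\le g-2$.
\end{prop}

\begin{proof}
Take an $n$-tuple as in Lemma \ref{L:general} and put $p=p_n$. Let $i,j,k<n$ be distinct. The nonzero linear forms $d_pf_{ij}$ and $d_pf_{kj}$ are combinations of $u,v$, and they vanish on the tangent line to $C$ at $p$. So both lie in the one-dimensional space $H^0(K-D-p)$, and $d_pf_{ij}=t\,d_pf_{kj}$ for some $t\in\bC$. Set
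\[
Q=f_{ij}-tf_{kj},\qquad Q'=f_{in}-tf_{kn},\qquad F=x_nQ-x_jQ'.
\]
Both terms of $F$ are congruent to $x_jx_n(x_i-tx_k)$ modulo $(u,v)$, so $F\in I_C\cap(u,v)$. Both terms are also singular at every $p_s$ with $s\ne j$. For $x_nQ$ at $p_n$ this holds because $Q$ is singular there, and in all other cases the term is a product of two forms vanishing at $p_s$. Lemma \ref{L:residue} now gives a linear syzygy
\[
x_n\otimes Q-x_j\otimes Q'-u\otimes Q''-v\otimes Q'''\in K_{2,1}(C),
\]
whose value at $p$ is $Q$. Therefore
\[
f_{ij}\equiv tf_{kj}\mod W_p.
\]
Changing one index at a time, we find that every $f_{ij}$ with $i,j<n$ is a multiple of $f_{12}$ modulo $W_p$. So $I_{C,2}/W_p$ is spanned by the classes of the $n$ quadrics $f_{12},f_{1n},\dots,f_{n-1,n}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The second syzygy scheme of a canonical curve}\label{sec:main}

Since nonsingular plane quintics have genus 6, Theorem \ref{T:main} is the case $g\ge11$ of the following statement.

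\begin{theorem}\label{T:all}
Let $C\subset\bP^{g-1}$ be a canonical curve of genus $g\ge6$ which is neither trigonal nor a plane quintic. The following hold scheme-theoretically.
\begin{itemize}
\item[(i)] If $C$ is bielliptic, then $\Syz_2(C)$ is a cone over an elliptic normal curve of degree $g-1$.
\item[(ii)] If $C$ lies on a Del Pezzo surface $S\subset\bP^{g-1}$, then $g\le10$ and $\Syz_2(C)=S$.
\item[(iii)] In all other cases $W=I_{C,2}$ and $\Syz_2(C)=C$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $R_1,\dots,R_c$ be a basis of a complement of $W$ in $I_{C,2}$. Let $Y$ be an irreducible component of $\Syz_2(C)$ containing $C$, with its reduced structure. For general $p\in C$, Proposition \ref{P:rank} gives $\dim(W/W_p)\le g-2-c$. Hence $c\le g-2$, and by Proposition \ref{P:krull}
\[
\dim Y\ge c+1.
\]
On the other hand, $W$ and the $R_i$ generate $I_C$, so as schemes
\[
Y\cap Z(R_1,\dots,R_c)=C.
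\]
The Zariski tangent spaces of $Y$ at the points of $C$ therefore have dimension at most $c+1$. It follows that $Y$ has dimension $c+1$, that it is nonsingular along $C$, and that the intersection is transverse. Since $Y$ is nondegenerate, $\deg Y\ge\operatorname{codim}Y+1$. B\'ezout's theorem gives
\[
2g-2=2^c\deg Y\ge2^c(g-1-c).
\]
The right-hand side is a nondecreasing function of the integer $c\le g-2$, and for $c=2$ it equals $4g-12>2g-2$. So $c\le1$.

If $c=0$, then $W=I_{C,2}$ and $\Syz_2(C)=C$.

If $c=1$, then $Y$ is a surface of degree $g-1$, and we claim that $I_Y=(W)$. Any form $F\in I_Y\subset I_C$ can be written as $F=G+AR_1$ with $G\in(W)$ and $A$ homogeneous. The prime ideal $I_Y$ contains $W$ but not $R_1$, so $A\in I_Y$. By induction on the degree $A\in(W)$, which proves the claim. Thus $\Syz_2(C)=Y$ as schemes. Moreover, by Proposition \ref{P:class}, either $Y$ is a Del Pezzo surface or $C$ is bielliptic. This proves (iii).

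In cases (i) and (ii), the curve lies on a surface $S$ of degree $g-1$, namely the cone of Section \ref{sec:surfaces} or the given Del Pezzo surface. Lemma \ref{L:contain} gives $S\subset\Syz_2(C)$. Hence $c=1$ and $\Syz_2(C)=Y=S$. The bound $g\le10$ in (ii) follows from \eqref{E:nine}.
\end{proof}

\end{document}
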